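# Conics on smooth quartic surfaces via Rademacher's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of Degtyarev's classification of the smooth quartic surfaces with at least 720 conics. The number of conics is a Fourier coefficient of a modular form of negative weight. Comparing it with the constant term leaves a short list of binary lattices, which are settled by Venkov's identity and a count in the Leech lattice.

## 1. Introduction

The ground field is $\mathbb C$. A *conic* is a smooth curve of degree 2 or a union of two distinct lines that meet. We write $[a,b,c]$ for the lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$.

### 1.1. Principal results

Smooth quartics with 352 and 432 conics were found by Barth and Bauer [2, 3], and one with 800 by Degtyarev [9], who then proved the following theorem in [10]. Our purpose is to give a simpler proof. Below, $T$ is the transcendental lattice.

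**Theorem 1.1** (see §7.1). *Up to projective equivalence, exactly four smooth quartics in $\mathbb P^3$ contain 720 or more conics:*

1. *Mukai's $M_{20}$-quartic $z_0^4+z_1^4+z_2^4+z_3^4+12z_0z_1z_2z_3=0$, with 800 conics;*
2. *a $4^2\mathfrak A_4$-quartic with $T=[12,0,16]$ and 736 conics;*
3. *an $L_2(7)$-quartic with $T=[14,0,14]$ and 728 conics;*
4. *Schur's quartic $z_0(z_0^3-z_1^3)=z_2(z_2^3-z_3^3)$, with 64 lines, 144 irreducible conics and 576 reducible ones.*

*The first three contain no lines, so their conics are irreducible.*

The groups named are those of symplectic projective automorphisms.

### 1.2. A further observation

Theorem 1.1 bounds by 718 the number of conics on a quartic of non-maximal Picard rank. The first step of the proof gives more.

**Addendum 1.2** (see §3.3). *A smooth quartic of Picard rank at most 19 has at most 696 conics.*

### 1.3. Idea of the proof

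In [10], the conics are embedded in a Niemeier lattice, and all 24 such lattices are examined with all their polarizations. Six of them require extensive computer searches.

We start instead from the theta series of $K=-(h^\perp\subset NS(X))$, divided by the modular discriminant. Since $K$ has no roots, the constant term of the quotient is 24. Another coefficient is the number of conics. Rademacher's formula [15] writes both as sums over the same short vectors of $K^\vee$, and the sums can be compared term by term. With 720 conics, this forces $\operatorname{rank}K=19$ and $160\le\det K\le208$.

Twelve short lists of vectors then exclude all but five of the candidates, and these five are read off in the Leech lattice. The list of Niemeier lattices is never used. The only numerical work is to evaluate two rapidly convergent series at a few points.

Several ingredients are borrowed.

- The formula for the constant term is the familiar pairing with an Eisenstein series whose coefficients are local densities [6, 7]. See [17] for similar lower bounds on such densities.
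- Representing conics by vectors of square 4 in a Niemeier lattice is Degtyarev's idea [9, 10]. We implement it by the Kneser–Nishiyama method.
- Lemma 5.2 is a special case of a criterion of Auel, Engel, Kedlaya and Shaikh [1, Lemma 7.4], in the form given by Kedlaya [12, Remarks 2.3 and 2.4]. We include its short proof.

### 1.4. Contents of the paper

After the preliminaries in §2, the two coefficients are compared in §3, and the list of candidates is derived in §4. It is cut down to five in §5, and these are treated in §6. The surfaces are recovered in §7.

## 2. Conics as lattice vectors

### 2.1. Smooth quartics as K3-surfaces

For a smooth quartic $X$, the lattice $\mathbf L=H_2(X)$ is even unimodular of signature $(3,19)$. It carries the hyperplane class $h$, $h^2=4$, and the period, an oriented positive definite plane $\omega\subset h^\perp\otimes\mathbb R$. One has $NS(X)=\omega^\perp\cap\mathbf L$. We use three standard facts.

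**(F1)** A pair $(h,\omega)$ comes from a smooth quartic if and only if no $e\in\omega^\perp\cap\mathbf L$ has $(e^2,e\cdot h)=(-2,0)$ or $(0,2)$. This is [16] together with the surjectivity of the period map [11].

**(F2)** Projective isomorphisms of smooth quartics correspond bijectively to isometries matching the pairs $(h,\omega)$. This is the Torelli theorem [11].

**(F3)** The even unimodular overlattices of $S\oplus S'$ in which the even lattices $S,S'$ are primitive correspond to the anti-isometries of their discriminant quadratic forms. Isometries of the summands extend exactly when they respect this gluing. The same holds for integral lattices and discriminant bilinear forms [14].

By the Riemann–Roch theorem, the conics on $X$ are in bijection with the classes $C\in NS(X)$ such that $C^2=-2$ and $C\cdot h=2$.

### 2.2. The lattices $K$ and $P$

Let $K_X$ be $h^\perp\cap NS(X)$ with the sign of the form reversed. It is even and positive definite, and by (F1) it has no roots (vectors of square 2). We identify a conic $C$ with the vector $C-h/2\in K_X^\vee$, of square 3.

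Let $K\subset K_X$ be a primitive sublattice of rank $n$, and let $\mathfrak C(K)$ be the set of conics in $K\otimes\mathbb Q$. Assume that this set is non-empty, and fix $\kappa\in\mathfrak C(K)$. Then $2\kappa\in K$, and all squares in $\kappa+K$ are odd. By (F1), none equals 1. The vectors of square 3 in $\kappa+K$ form $\mathfrak C(K)$. In particular, $|\mathfrak C(K)|$ is even.

Let $P=K^\perp\subset\mathbf L$. This lattice contains $h$ and has signature $(3,19-n)$ and rank $r=22-n$. By (F3), $K$ and $P$ have the same discriminant form $A$, and the class of $\kappa$ corresponds to that of $h/2\in P^\vee$.

## 3. Analytic bounds

### 3.1. Rademacher's formula

Write $\mathbf e(t)=\exp(2\pi it)$, $q=\mathbf e(\tau)$, and $\Delta=q\prod_{k\ge1}(1-q^k)^{24}$. For $\beta\in K^\vee$, let
$$f_\beta(\tau)=\Delta^{-1}\sum_{x\in\beta+K}q^{x^2/2}=\sum_\nu a(\beta,\nu)\,q^\nu .$$
These are the components of a weakly holomorphic modular form of weight $n/2-12<0$. By §2.2,
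$$a(0,0)=24,\qquad a(\kappa,\tfrac12)=|\mathfrak C(K)|. \tag{3.1}$$

The polar terms come from the vectors $u\in K^\vee$ with $u^2<2$. *From now on, $u$ runs over this finite set, which includes $0$.* Put
$$s=14-\frac n2=3+\frac r2,\qquad m=m(u)=1-\frac{u^2}2,\qquad w(u)=\frac{(2\pi)^s\,m^{s-1}}{\Gamma(s)\sqrt{\det K}},$$
$$\psi_s(t)=\sum_{k\ge0}\frac{(2\pi^2t)^k}{k!\;s(s+1)\cdots(s+k-1)},$$
$$S_c(\beta,\nu;u)=c^{-n/2}\sum_{d\in(\mathbb Z/c)^\times}\ \sum_{x\in(\beta+K)/cK}\mathbf e\Bigl(\frac{d(x^2/2-\nu)+x\cdot u+\bar d}{c}\Bigr),$$
where $d\bar d\equiv1\bmod c$.

**Theorem 3.1** (Rademacher's formula). *For $\nu\in\beta^2/2+\mathbb Z$ with $\nu\ge0$,*
$$a(\beta,\nu)=\sum_u w(u)\sum_{c\ge1}c^{-s}S_c(\beta,\nu;u)\,\psi_s(2\nu m/c^2).$$

This is the exact formula for forms of negative weight, in the vector-valued version of [6, §1.3], with the Bessel function $I_{s-1}$ expanded in a power series. The explicit sums are Shintani's formula [6, §1.1]. They can also be read off from Poisson summation, which gives, as $z\to0^+$,
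$$f_\beta\Bigl(\frac dc+iz\Bigr)=\frac{(cz)^{s-2}}{c^{n/2}\sqrt{\det K}}\Bigl(\sum_u e^{2\pi m/(c^2z)}\sum_{x\in(\beta+K)/cK}\mathbf e\Bigl(\frac{dx^2/2+x\cdot u+\bar d}c\Bigr)+O(1)\Bigr).$$

### 3.2. The two identities

Choose $\bar u\in P^\vee$ in the discriminant class of $u$. The polynomial $F_u(y)=(y+\bar u)^2/2+m$ takes integer values on $P$. Let $\varrho_k(u)$ be the proportion of $y\in P/kP$ with $F_u(y)\equiv0\bmod k$. With $\varphi$ denoting Euler's function, put
$$\lambda(u)=\sum_{k\ge1}\frac{\varrho_k(u)}{k^2}\ \ge1,\qquad \epsilon_c=\frac{\varphi(c)\sqrt{\gcd(c,4)}}{c^{7/2}},\qquad \Psi_s(t)=\sum_{c\ge1}\epsilon_c\,\psi_s(t/c^2).$$
The Euler product gives
$$\sum_c\epsilon_c=\frac{\zeta(5/2)}{\zeta(7/2)}\cdot\frac{\frac98(1-2^{-5/2})+\frac1{32}}{1-2^{-7/2}}=1.25036\ldots \tag{3.2}$$

**Proposition 3.2.** *Let $g(u)=\operatorname{Re}\sum_c c^{-s}S_c(\kappa,\frac12;u)\,\psi_s(m/c^2)$. Then*
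$$\sum_u w(u)\lambda(u)=24\zeta(3)<28.85,\qquad \sum_u w(u)g(u)=|\mathfrak C(K)|. \tag{3.3}$$
*Moreover, $g(u)\le\Psi_s(m)$ for all $u$, and $g(u)<0$ if $u\cdot\kappa\notin\mathbb Z$.*

*Proof.* For $d$ prime to $c$, consider the normalized Gauss sum
$$c^{-n/2}\sum_{x\in(\beta+K)/cK}\mathbf e\bigl(d(x^2/2-\nu)/c\bigr). \tag{3.4}$$
It does not change when a hyperbolic plane or $E_8$ is added to $K$. The lattices $K$ and $P\oplus2E_8$ become isometric, compatibly with $A$, after adding enough hyperbolic planes to each [14, Theorem 1.14.2]. Hence in (3.4) we may replace $K$ by $P$ and $n$ by $r$.

In $S_c(0,0;u)$, substitute $\bar dx$ for $x$. The numerator becomes $\bar d\bigl((x+u)^2/2+m\bigr)$. Passing to $P$ and evaluating the Ramanujan sum over $d$, we get
$$c^{-s}S_c(0,0;u)=c^{-3-r}\sum_{y\in P/cP}\sum_d\mathbf e\Bigl(\frac{dF_u(y)}c\Bigr)=c^{-3}\sum_{k\mid c}k\,\mu(c/k)\,\varrho_k(u).$$
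The sum over $c$ is $\lambda(u)/\zeta(3)$. Both identities now follow from (3.1) and Theorem 3.1.

Multiplying the sum over $x$ in $S_c$ by its conjugate bounds its squared modulus by $c^n$ times the order of the radical of $K/cK$. This radical is isomorphic to the $c$-torsion $A[c]$, hence to the radical of $P/cP$. The latter lies in the kernel of $y\mapsto y\cdot h\bmod c$, whose image contains 4. So $|A[c]|\le c^{r-1}\gcd(c,4)$, and
$$|c^{-s}S_c|\le c^{-s}\varphi(c)\sqrt{|A[c]|}\le\epsilon_c. \tag{3.5}$$
This gives $g(u)\le\Psi_s(m)$.

Finally, $S_1(\kappa,\frac12;u)=\mathbf e(\kappa\cdot u)=\pm1$. By (3.2), the first term of $g(u)$ outweighs all the others together. ∎

### 3.3. Proof of Addendum 1.2

The function $\psi_s(t)$ increases in $t\ge0$ and decreases in $s$. By (3.2),
$$\Psi_s(t)\le\psi_s(t)+\tfrac18\psi_s(t/4)+0.0428\,\psi_s(t/9)+0.0827\,\psi_s(t/16).$$
All numerical bounds on $\Psi_s$ below come from this inequality. One has $\psi_5(1)=23.6796\ldots$ and $\psi_{9/2}(1)=30.0319\ldots$, and
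$$\Psi_5(1)<24.17,\qquad \Psi_{9/2}(1)<30.551,\qquad \Psi_{9/2}(4/7)<8.69. \tag{3.6}$$

If $n\le18$, then $s\ge5$, and (3.3) gives $|\mathfrak C(K)|<28.85\cdot24.17<698$. As this number is even,
$$|\mathfrak C(K)|\le696\quad\text{whenever }\operatorname{rank}K\le18. \tag{3.7}$$
The addendum is the case $K=K_X$. ∎

## 4. Quartics of Picard rank 20

From now on, $X$ has Picard rank 20 and contains a conic, and $K=K_X$. Then $P$ is positive definite of rank 3. The lattice $P+\mathbb Z\frac h2$ is integral, and $h/2$ has square 1. Hence it splits as $B\oplus\mathbb Z\frac h2$, where $B$ is a positive definite integral binary lattice, and
$$P\ \text{is the even sublattice of}\ B\oplus\mathbb Z\tfrac h2. \tag{4.1}$$
The transcendental lattice is the even sublattice of $B$. Put $D=\det B$, so that $\det K=\det P=4D$.

**Theorem 4.1** (see §4.3). *If $X$ has at least 720 conics, then $B$ is one of*
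$$B_1=[4,2,11],\quad B_2=[3,0,16],\quad B_3=[7,0,7],\quad B_4=[8,4,8],\quad B_5=[7,2,8],$$
*or one of the lattices in the first column of Table 2 in §5.2.*

In the rest of this section, $X$ has at least 720 conics. We abbreviate
$$\Psi=\Psi_{9/2},\qquad \lambda=\lambda(0),\qquad w_0=w(0)=\frac{128\sqrt2\,\pi^4}{105\sqrt D}=\frac{167.9326\ldots}{\sqrt D}.$$

### 4.1. Short dual vectors

**Lemma 4.2.** *If $u\ne0$ and $u\cdot\kappa\in\mathbb Z$, then $u^2\ge6/7$, that is, $m(u)\le4/7$.*

*Proof.* Suppose that $u^2<6/7$. By the Cauchy–Schwarz inequality, $x\cdot u\in\{0,\pm1\}$ for every conic $x$. By (3.7), at most 696 conics have $x\cdot u=0$.

Let $x_1,\dots,x_k$ be the conics with $x\cdot u=1$. Since $K$ has no roots, $x_i\cdot x_j\le1$ for $i\ne j$. Therefore
$$k^2=\Bigl(u\cdot\sum x_i\Bigr)^2\le u^2\,k(k+2),$$
so $k\le11$. This leaves at most $696+22<720$ conics. ∎

Put $\sigma=\sum_{u\ne0}w(u)$. Each pair $\pm u\ne0$ contributes $2w_0m^{7/2}$ to $\sigma$. Proposition 3.2 and Lemma 4.2 thus give
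$$\sigma<28.85-\lambda w_0,\qquad 720\le w_0\,g(0)+\sigma\,\Psi(m_*),\qquad m_*=\min\Bigl\{\frac47,\Bigl(\frac\sigma{2w_0}\Bigr)^{2/7}\Bigr\}. \tag{4.2}$$
Using $\sigma\ge0$ and (3.6), we deduce
$$D>33.88\,\lambda^2, \tag{4.3}$$
$$720<250.71+(30.56-8.69\,\lambda)\,w_0. \tag{4.4}$$
Already $\lambda\ge1$ shows that $34\le D\le61$.

### 4.2. The local factors

We have $\lambda=\prod_p\lambda_p$, where $\lambda_p=\sum_{i\ge0}p^{-2i}\varrho_{p^i}$ and $\varrho_k$ is the proportion of solutions of $y^2/2\equiv-1\bmod k$ in $P/kP$. If all solutions modulo $p$ are non-singular, as is always the case for odd $p$, Hensel's lemma gives
$$\lambda_p=1+\frac{p\,\varrho_p}{p^3-1}.$$

*Odd primes.* Modulo $p$, we have $P\cong\langle1\rangle\oplus B$. If $B\not\equiv0\bmod p$, this form has rank at least 2, so $\varrho_p\ge(p-1)/p^2$ and
$$\lambda_p\ge\frac{1-p^{-4}}{1-p^{-3}}. \tag{4.5}$$
The product of the right-hand sides over all odd $p$ is $14\zeta(3)/(15\zeta(4))=1.03658\ldots$

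For $p=3$, counting the solutions of $y^2\equiv1$ improves (4.5) in the following cases.

- If $D\equiv2$ or $B\cong\langle1\rangle\oplus\langle0\rangle$ modulo 3, then $\varrho_3=4/9$. We gain a factor $41/40$.
- If $B\equiv0\bmod3$, then $\varrho_3=2/3$. Thus (4.5) still holds, and we gain a factor $21/20$.

For $34\le D\le61$, only $B_3$ and $[5,0,10]$ vanish modulo a prime $p\ge5$. We set $B_3$ aside, since it is on our list. For $[5,0,10]$ we use $\lambda_5\ge1$, losing a factor $156/155$.

*The prime 2.* By (4.1), the form $y^2/2\bmod2$ descends to $P/(2P+\mathbb Zh)=B/2B$. It equals 1 on the classes $t$ with $t^2\equiv1,2\bmod4$. Let $j$ be the number of these classes, so that $\varrho_2=j/4$.

On the basis of $B=[a,b,c]$, the associated bilinear form takes the value $b+ac\equiv D\bmod2$. Hence $j\equiv D\bmod 2$, and for odd $j$ all solutions are non-singular. If $j=0$, then $P$ scaled by $\frac12$ is an even ternary lattice. Its determinant is even, so $4\mid D$.

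Combining these facts with (4.3) and (4.4), we obtain the following for $B\ne[5,0,10]$.

| $j$ | $\lambda_2\ge$ | $\lambda\ge$ | values of $D$ left |
|---|---|---|---|
| 0 | $1$ | 1.0365 | 40, 44, 48, 52, 56 |
| 1 | $15/14$ | 1.1106 | 43, 45, 47, 49, 51, 53, 55 |
| 2 | $9/8$ | 1.1661 | 48, 50, 52 |
| 3 | $17/14$ | 1.2587 | 55 |

### 4.3. Proof of Theorem 4.1

We first exclude $D=50,53,55,56$, as well as $D=52$ with $j=2$. In these cases $A[3]=0$, so (3.5) allows us to replace $\epsilon_3$ by $\epsilon_3/3$. Hence $g(0)<30.51$.

For $D=50$ and $56$, the term $c=2$ of $g(0)$ vanishes. Indeed, passing to $P$ in (3.4) shows that $S_2(\kappa,\frac12;0)$ is proportional to
$$\sum_{y\in(h/2+P)/2P}(-1)^{(y^2-1)/2}.$$
A class $t\in B/2B$ contributes $+2$ if $t^2\equiv0,1\bmod4$, and $-2$ otherwise. For $D=50$, the four residues are $0,1,2,3$. For $D=56$ and $j=0$, they are $0,0,3,3$: they cannot all be $0$, as no even binary lattice has determinant 14. So $g(0)<30.17$ in these two cases.

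Table 1 evaluates (4.2), and each row is a contradiction. The first row covers $[5,0,10]$ as well.

**Table 1.**

| $D$ | $w_0$ | $\lambda\ge$ | $\sigma\le$ | $m_*\le$ | $\Psi(m_*)\le$ | $g(0)\le$ | number of conics $<$ |
|---|---|---|---|---|---|---|---|
| 50 | 23.749… | 1.187 | 0.66 | 0.30 | 3.7 | 30.17 | 719 |
| 52, $j=2$ | 23.288… | 1.166 | 1.70 | 0.39 | 4.9 | 30.51 | 719 |
| 53 | 23.067… | 1.138 | 2.60 | 0.44 | 5.8 | 30.51 | 719 |
| 55 | 22.644… | 1.110 | 3.72 | 0.49 | 6.8 | 30.51 | 717 |
| 56 | 22.440… | 1.062 | 5.02 | 0.54 | 7.9 | 30.17 | 717 |

It remains to list the reduced forms $[a,b,c]$, $0\le2b\le a\le c$, with the surviving values of $(j,D)$.

- For $j=0$ and $D=40,44,48,52$, they are $B_1$, $[7,3,7]$, $[4,0,11]$, $[3,1,15]$, $[4,2,12]$, $B_2$, $B_4$, $[4,0,12]$, $[7,1,7]$, $B_5$.
- For $j=1$ and $D=43,45,47,49,51$, they are $[1,0,43]$, $[4,1,11]$, $[2,1,23]$, $[3,0,15]$, $[7,2,7]$, all six forms of determinant 47, $B_3$, $[1,0,51]$, $[3,0,17]$, $[4,1,13]$, $[5,2,11]$.
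- For $j=2$ and $D=48$, they are $[1,0,48]$, $[2,0,24]$, $[4,2,13]$, $[6,0,8]$.

With the gain at $p=3$, the forms $[3,0,15]$, $[1,0,48]$ and $[4,2,13]$ violate (4.3). The others are those in the statement. ∎

## 5. Embedding in a Niemeier lattice

**Theorem 5.1** (see §5.2). *No lattice in Table 2 is the lattice $B$ of a smooth quartic.*

### 5.1. The complement $W$

Suppose that $B$ is embedded primitively in $\mathbb Z^7$ and that its orthogonal complement $R$ is odd. Let $W$ be the even sublattice of $R$.

Sending $h/2$ to $e_8$ embeds $P$ in $D_8\subset E_8$, by (4.1). The image is primitive in $D_8$. It is also primitive in $E_8$, because a vector of $B$ with seven odd coordinates would make $R$ even. Its orthogonal complement is $W$.

Since $K$ and $P$ have the same discriminant form, the gluing of $P$ to $W$ also glues $K$ to $W$. The result is a positive definite even unimodular lattice $N\supset K\oplus W$ of rank 24, in which $W^\perp=K$.

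The vector $e_7+e_8\in E_8$ shows that $\kappa$ is glued to $e_7\in W^\vee$ whenever $e_7\in R$. In that case,
$$\text{the conics correspond to the }l\in N\text{ with }l^2=4\text{ that project to }e_7\in W^\vee. \tag{5.1}$$

Recall that $N$ is the Leech lattice $\Lambda$ if it has no roots [8, Ch. 12]. In general, its set $\Phi$ of roots satisfies Venkov's identity [8, Ch. 18]:
$$\sum_{a\in\Phi}(a\cdot y)^2=\tfrac1{12}|\Phi|\,y^2\qquad\text{for all }y\in N.$$

**Lemma 5.2** (cf. [1, 12]). *Suppose that $y_1,\dots,y_k\in W$ span $W\otimes\mathbb Q$ and that $\sum y_i\in2W$. If $\sum y_i^2<24$, then $N\cong\Lambda$. If $y_1$ is a root, then $\sum y_i^2>24$.*

*Proof.* No root $a\in\Phi$ lies in $K$. So the integers $a\cdot y_i$ are not all zero, and their sum is even. Hence $\sum_i(a\cdot y_i)^2\ge2$, strictly so if $a=y_1$. Now sum over $\Phi$. ∎

### 5.2. Proof of Theorem 5.1

We write a vector of $\mathbb Z^7$ by listing, with repetitions, the indices of its positive and of its negative terms. For example, $17/44=e_1+e_7-2e_4$ and $/77=-2e_7$. In coordinate strings, a bar denotes a minus sign.

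Each row of Table 2 gives a basis of a primitive copy in $\mathbb Z^7$ of the first lattice listed, followed by vectors $y_i\in W$.

**Table 2.**

| $B$ | basis | $y_1,\dots,y_k$ |
|---|---|---|
| $[7,3,7]$ | $2111000$, $0210110$ | 5/6, 367/2, 467/3, 17/44, 247/156 |
| $[4,1,11]$, $[1,0,43]$ | $1111000$, $210\bar2110$ | 5/6, 17/25, 27/35, 456/3, 33/14, /77 |
| $[4,0,11]$, $[3,1,15]$, $[4,2,12]$ | $1111000$, $20\bar1\bar1120$ | 3/4, 17/26, 27/35, 46/25, 255/1, /77 |
| $[2,1,23]$ | $1100000$, $0111240$ | 3/4, 147/2, 24/15, 6/345, 557/6, /77 |
| $[7,2,7]$ | $2111000$, $0110120$ | 2/3, 37/45, 16/23, 34/15, 557/6, /77 |
| $[6,1,8]$, $[1,0,47]$, $[2,1,24]$, $[3,1,16]$, $[4,1,12]$, $[7,3,8]$ | $2110000$, $10\bar11120$ | 4/5, 457/6, 27/34, 236/1, 1/224, /77 |
| $[2,0,24]$ | $1100000$, $1\bar111240$ | 3/4, 347/5, 257/1, 6/345, 145/236, /77 |
| $[6,0,8]$ | $2110000$, $01\bar11120$ | 4/5, 457/6, 367/2, 17/23, 227/144 |
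| $[7,1,7]$ | $2111000$, $1\bar100120$ | 3/4, 257/3, 345/1, 1/236, 67/55, /77 |
| $[4,0,12]$ | $1111000$, $20\bar1\bar1112$ | 3/4, 5/6, 256/1, 3456/22, 277/156 |
| $[4,1,13]$, $[1,0,51]$ | $1111000$, $11\bar10130$ | 1/2, 27/45, 25/36, 3467/12, 4/357, 35/47 |
| $[5,2,11]$, $[3,0,17]$ | $1111100$, $2110\bar210$ | 2/3, 367/1, 37/46, 1567/24, 447/356 |

The complement $R$ is odd: it contains $56/7$ for $[4,0,12]$, and $e_7$ otherwise. In each row:

- the vectors $y_i$ have rank 5;
- their sum is $0$, $4e_7$ or $2\cdot(357/1)$, and so lies in $2W$;
- $y_1$ is a root, and $\sum y_i^2\le24$.

Lemma 5.2 therefore excludes the first lattice in each row.

If a binary lattice of determinant $D$ represents a number $k$ prime to $D$, its discriminant bilinear form is $\langle k/D\rangle$. The following pairs thus have isomorphic discriminant forms:

- $[4,1,11]$ and $[1,0,43]$, which represent 4;
- $[4,0,11]$ and $[3,1,15]$, which represent 15;
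- $[4,1,13]$ and $[1,0,51]$, which represent 4;
- $[5,2,11]$ and $[3,0,17]$, which represent 20.

So do the six lattices of determinant 47, since $1,2,3,4,6,7$ are squares modulo 47. Each of these lattices can therefore be glued to the lattice $R$ of its row. The result is $\mathbb Z^7$, the only positive definite unimodular lattice of rank 7, and the same vectors $y_i$ apply.

Finally, $[4,2,12]$ and $[4,0,11]$ give the same lattice $P\cong\langle4\rangle\oplus[4,2,12]$. The contradiction used only the primitive embedding $P\subset E_8$ and the absence of roots in $K$, so it applies to both. ∎

## 6. The Leech lattice

### 6.1. The five remaining lattices

Embed $B_1,B_2,B_3,B_5$ in $\mathbb Z^7$ by the basis
$$(1,1,1,0,0,\xi,0),\qquad(-1,0,1,1,2,\eta,0),$$
where $(\xi,\eta)=(1,2),(0,3),(2,0),(2,-1)$, respectively. Then $R$ contains $e_7$, the vectors $v_0=2/14$, $v_1=3/15$, $v_2=3/24$, and, respectively,
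$$v_3=6/25,\quad 6/45,\quad 13/6,\quad 6/12.$$

Embed $B_4$ by $(1,0,1,1,2,1,0)$ and $(0,1,1,-1,1,2,0)$, and take $v_0=24/1$, $v_1=5/13$, $v_2=6/23$, $v_3=12/3$.

In all cases $v_i^2=3$ and $v_0\cdot v_1=v_1\cdot v_2=1$. The other products are as follows.

| | $B_1$ | $B_2$ | $B_3$ | $B_4$ | $B_5$ |
|---|---|---|---|---|---|
| $v_2\cdot v_0$ | $0$ | $0$ | $0$ | $-1$ | $0$ |
| $v_3\cdot(v_0,v_1,v_2)$ | $(-1,1,1)$ | $(1,1,1)$ | $(-1,0,1)$ | $(0,0,0)$ | $(0,1,1)$ |

The Gram determinant of the $v_i$ equals $D$, so $e_7,v_0,\dots,v_3$ is a basis of $R$. Thus $W$ is generated by $\hat h=2e_7$ and $\hat v_i=v_i+e_7$, all of square 4.

The vectors
$$v_0-v_1+v_2+e_7,\quad e_7-v_0,\quad e_7+v_1,\quad v_3-v_2,\quad e_7-v_3$$
span $W\otimes\mathbb Q$. Their sum is $4e_7$, and their squares add up to 22. By Lemma 5.2, $N\cong\Lambda$ in all five cases.

**Theorem 6.1** (see §6.2). *For $B_1,\dots,B_4$, an isometric embedding $W\to\Lambda$ exists and is unique up to composition with $O(\Lambda)$. For $B_1,\dots,B_5$ and any embedding, the number of vectors $l$ as in (5.1) is $800, 736, 728, 720, 704$, respectively.*

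### 6.2. Proof of Theorem 6.1

We use the standard coordinates on $\Lambda$, with the form $\frac18\sum x_iy_i$, and the following facts [8, Ch. 10].

- The vectors of square 4 are $(\pm4^2,0^{22})$; the vectors $(\pm2^8,0^{16})$ supported on an octad, with an even number of minus signs; and the permutations of $(-3,1^{23})$ with signs changed on a Golay codeword.
- The octads form a Steiner system $S(5,8,24)$, and distinct octads share 0, 2 or 4 points.
- The group $O(\Lambda)$ is transitive on vectors of square 8. The stabilizer of $(8,0^{23})$ lies in the monomial group $2^{12}{:}M_{24}$.
- The group $M_{24}$ is 5-transitive. The subgroup preserving an octad and fixing two of its points is 2-transitive on the other 16 points.

We call the last 21 coordinates of a vector its *tail*.

*The embeddings.* The vector $\hat h+\hat v_0-\hat v_1$ has square 8, so we may assume that it is $(8,0^{23})$. Its products with $\hat h$ and $\hat v_0$ equal 4, and $\hat h\cdot\hat v_0=2$. After a monomial transformation,
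$$\hat h=(4,-4,0;0^{21}),\qquad \hat v_0=(4,0,4;0^{21}),\qquad \hat v_1=(0,-4,4;0^{21}).$$
If $v\perp\hat h$ and $\alpha_i=v\cdot v_i$, it follows that the first three coordinates of $v+e_7$ are
$$(2+\alpha_0-\alpha_1,\ \ -2+\alpha_0-\alpha_1,\ \ \alpha_0+\alpha_1). \tag{6.1}$$

Suppose that $B\ne B_4$. By (6.1), $\hat v_2$ starts with $(1,-3,1)$, and a sign change on the tail makes it $(1,-3,1;1^{21})$. Then (6.1) and $\hat v_2\cdot\hat v_3=2$ leave exactly the following choices for $\hat v_3$.

| | start | tail |
|---|---|---|
| $B_1$ | $(0,-4,0)$ | a single entry $4$ |
| $B_2$ | $(2,-2,2)$ | entries $2,2,2,2,-2$ on a set $L$, where $L\cup\{1,2,3\}$ is an octad |
| $B_3$ | $(1,-3,-1)$ | $-1$ on a set $O$ and $1$ elsewhere, where $O\cup\{3\}$ is an octad |
| $B_5$ | $(1,-3,1)$ | $-1$ on an octad $O$ and $1$ elsewhere |

By the transitivity properties above, in each of the first three rows the choices form one orbit of $M_{21}$, the pointwise stabilizer of $1,2,3$.

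For $B_4$, we may assume that $\hat v_2=(0,-4,0;4,0^{20})$. Then $\hat v_3$ starts with $(2,-2,0;0)$ and is supported on an octad $H_0\cup\{1,2\}$. This octad is unique up to permutations in $M_{24}$ fixing $1,2,3,4$. It is the only non-zero codeword inside $H_0\cup\{1,2,3,4\}$. Since the Golay code is self-dual, every even sign change on $H_0$ is therefore induced by a codeword avoiding $1,2,3,4$. This proves the first assertion.

*The counts.* Call a set $H$ of six tail positions a *hexad* if $H\cup\{1,2\}$ is an octad. There are $77-21=56$ hexads. Each tail position lies in $21-5=16$ of them, and each pair in $5-1=4$.

By (6.1), a vector $l$ as in (5.1) starts with $(2,-2,0)$. Its tail is thus $\pm2$ on a hexad, with an odd number of minus signs. The remaining conditions say that this tail is orthogonal to the tails of $\hat v_2$ and $\hat v_3$. For $B\neq B_4$, the first condition means three minus signs, which leaves 20 choices for each hexad.

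For $B_1$, the hexad must avoid one given position. The count is $40\cdot20=800$.

For $B_2$, there are 16 hexads disjoint from $L$. Of the others, 24 meet $L$ in two entries of equal sign, and 16 in two entries of opposite signs. The count is
$$16\cdot20+24\cdot12+16\cdot8=736.$$

For $B_3$ and $B_5$, let $n_i$ be the number of hexads meeting $O$ in $i$ points. Then
$$n_0+n_2+n_4=56,\qquad 2n_2+4n_4=16|O|,\qquad n_2+6n_4=4\tbinom{|O|}2 .$$
So $n_0=7$ for $|O|=7$, and $n_0=4$ for $|O|=8$. The signs must balance both inside and outside $O$. The count is $20n_0+12(56-n_0)$, which equals 728 and 704, respectively.

For $B_4$, we use the 40 hexads avoiding position 4. The hexad $H_0$ contributes nothing, since two admissible sign patterns cannot differ in exactly three places. Of all 56 hexads, $15\cdot3=45$ meet $H_0$ in a pair. The 15 pairs in $H_0$ determine 15 octads through $1,2,4$. Three of these contain 3, because the octads through $1,2,3,4$ cut $H_0$ into pairs. Hence $45-12=33$ of our hexads meet $H_0$ in a pair, and the other six miss it. The count is $33\cdot16+6\cdot32=720$. ∎

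## 7. Proof of the main result

### 7.1. Proof of Theorem 1.1

Let $X$ have at least 720 conics. By Addendum 1.2, its Picard rank is 20. By Theorems 4.1 and 5.1, $B$ is one of $B_1,\dots,B_5$. By (5.1) and Theorem 6.1, the numbers of conics are $800,736,728,720,704$, so $B_5$ is ruled out. From now on, $B$ is one of the other four.

*Uniqueness.* Let $X$ and $X'$ have the same $B$. Each of the four lattices admits a reflection. So we can identify the pairs $(P,h)$ of $X$ and $X'$ in a way that matches the oriented period planes $B\otimes\mathbb R$.

By §6.1 and Theorem 6.1, there is an isometry $N\to N'$ that is the identity on $W$. Its restriction $K\to K'$ respects the gluing to $W$, hence also the gluing to $P$. By (F3), it extends by the identity of $P$ to an isometry $H_2(X)\to H_2(X')$. By (F2), the quartics are projectively equivalent.

*Existence.* Embed $W$ in $\Lambda$. The image is primitive: a proper overlattice would have determinant at most 49, whereas a lattice of rank 5 and minimum 4 has determinant at least 128 [8, Ch. 1].

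Let $K=W^\perp$, and glue $-K$ to $P$, reversing the construction of §5.1. The result is even unimodular of signature $(3,19)$, hence isometric to $\mathbf L$. Take $\omega=B\otimes\mathbb R$. A class prohibited by (F1) would give either a root of $K$, or a vector $x\in K^\vee$ of square 1 with $x+e_7\in\Lambda$. Both are impossible, as $\Lambda$ has no roots. So the quartic exists.

*Lines.* If $X$ contains a line $\ell$, then $y\cdot h=4\,y\cdot\ell$ for all $y\in P$. By (4.1), this makes $B$ even. Since $B_1,B_2,B_3$ are odd, the first three quartics have no lines. Their transcendental lattices are $[4,0,40]$, $[12,0,16]$ and $[14,0,14]$.

*Groups.* By (F2) and (F3), the group of symplectic projective automorphisms is the pointwise stabilizer of $W$ in $O(\Lambda)$. For $B_1,B_2,B_3$, this is the stabilizer of $\hat v_3$ in $M_{21}=L_3(4)$. In the projective plane formed by the 21 tail positions, $\hat v_3$ determines a point, a flag and a Baer subplane, respectively. The stabilizers are $M_{20}=2^4{:}\mathfrak A_5$, its subgroup $2^4{:}\mathfrak A_4\cong4^2\mathfrak A_4$, and $L_2(7)$.

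*Mukai's quartic.* The surface in (1) has a symplectic projective action of $M_{20}$ [13]. The invariant lattice of such an action has Gram matrix
$$\begin{pmatrix}4&0&-2\\0&4&-2\\-2&-2&12\end{pmatrix},$$
by a result of Kondō recalled in [5, §2]. It contains $h$ and $T$, so it equals $P$. Its vectors of square 4 are the first two basis vectors, up to sign, and each gives $B\cong B_1$ in (4.1). The uniqueness argument used only the pair $(P,h)$, so this is our first quartic.

*Schur's quartic.* The surface in (4) has 64 lines and $T=[8,4,8]$ by [4, §2 and Appendix B]. Hence $B=T=B_4$, and it has 720 conics.

Write it as $\phi(z_0,z_1)=\phi(z_2,z_3)$. Sixteen of its lines join a zero of $\phi$ on one side to a zero on the other, and each of these meets six of the others. The remaining 48 are the graphs of the linear maps preserving $\phi$. Each graph meets four of the first sixteen lines. It also meets 14 other graphs, one for each non-trivial such map with eigenvalue 1; indeed, each of the eight elements of order 3 in the tetrahedral group has one lift of this kind, and each of the three involutions has two.

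There are thus $48+192+336=576$ reducible conics, and $720-576=144$ irreducible ones. ∎
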